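\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\pt}{\mathrm{pent}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\dmr}{\mathfrak{dmr}_0}
\newcommand{\krv}{\mathfrak{krv}_2}
\newcommand{\krvs}{\mathfrak{krv}_2^{\mathrm{sym}}}
\newcommand{\Ls}{L^{\mathrm{sym}}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Triangular matrices and the pentagon defect]
{Triangular matrices, the pentagon defect, and the inclusion of double
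shuffle in Kashiwara--Vergne}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Ren describes the double shuffle relations and the symmetric
Kashiwara--Vergne relations as the vanishing of one pentagon defect in the
abelianizations of two Brunnian Lie algebras. It yields an embedding of a
subalgebra of $\dmr$ in $\krvs$. We give a short, self-contained proof.
For each abelianization we write down a representation of the infinitesimal
braid Lie algebra by triangular $2\times2$ matrices, and we read the
required relation in the upper right entry of the pentagon. We also prove
the embedding directly, without braids.
\end{abstract}

\maketitle

\section{Introduction and main results}

A pure braid is Brunnian when removing any one strand leaves the trivial
braid. If this is required only of some strands, one obtains the Brunnian
groups of punctured disks. Ren \cite{Ren} showed that the graded Lie
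algebras of two such groups govern the double shuffle and the
Kashiwara--Vergne relations. This note gives an elementary proof of that
result.

Fix a field $\K$ of characteristic zero. The Lie algebra $\mathfrak t_n$
has generators $t_{ij}=t_{ji}$, $1\le i\ne j\le n$, and relations
\begin{equation}\label{eq:tn}
 [t_{ij},t_{kl}]=0,\qquad [t_{ij},t_{ik}+t_{jk}]=0
 \qquad(\text{distinct indices}).
\end{equation}
Deletion of the $k$th strand is the endomorphism $\pr_k$ of $\mathfrak t_4$
that kills the $t_{kl}$ and fixes the other generators. The two Brunnian
Lie algebras are
\[
 I=\ker\pr_2\cap\ker\pr_3\cap\ker\pr_4
 \quad\subset\quad J=\ker\pr_3\cap\ker\pr_4 .
\]
Let $L$ be the free Lie algebra on $x_0,x_1$, and let $x_\infty=-x_0-x_1$.
In this introduction Lie algebras are completed by degree and commutator
subspaces are closed. The pentagon defect of $\varphi\in L^{\ge3}$ is
\begin{equation}\label{eq:pent}
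\begin{split}
 \pt(\varphi)={}&\varphi(t_{12},t_{23})
 +\varphi(t_{12}+t_{13},t_{24}+t_{34})+\varphi(t_{23},t_{34})\\
 &-\varphi(t_{13}+t_{23},t_{34})-\varphi(t_{12},t_{23}+t_{24}).
\end{split}
\end{equation}
It lies in $I$. Its classes in $I/[I,I]$ and $J/[J,J]$ are called
$\pt^1_{dmr}(\varphi)$ and $\pt^1_{krv}(\varphi)$ in \cite{Ren}. Put
\begin{gather*}
 \sd(\varphi)=\bigl(\varphi(x_\infty,x_0),\varphi(x_\infty,x_1)\bigr),\\
 \Ls=\{\varphi\in L^{\ge3}:
 [x_0,\varphi(x_\infty,x_0)]+[x_1,\varphi(x_\infty,x_1)]=0\}.
\end{gather*}
The definitions of Racinet's Lie algebra $\dmr$ \cite{Rac} and of the Lie
algebra $\krvs$ of Alekseev and Torossian \cite{AT} are recalled in
Sections~\ref{sec:dmr} and~\ref{sec:krv}. We prove
\cite[Theorem~1.2]{Ren} in full.

\begin{Th}[Theorems~\ref{th:dmr} and~\ref{th:krv},
Corollary~\ref{cor:incl}]\label{th:main}
For every $\varphi\in L^{\ge3}$,
\begin{enumerate}
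\item $\varphi\in\dmr\iff\pt(\varphi)\in[I,I]$;
\item $\sd(\varphi)\in\krvs\iff\varphi\in\Ls$ and $\pt(\varphi)\in[J,J]$.
\end{enumerate}
Consequently $\sd:\dmr\cap\Ls\to\krvs$ is an injective homomorphism of Lie
algebras.
\end{Th}

The proof in \cite{Ren} rests on three earlier theorems. Part (1) combines
the description of $\dmr$ by Howarth and Ren \cite{HR}, which uses
Furusho's two-variable polylogarithms on $\mathcal M_{0,5}$ \cite{Fur},
with the computation of the common kernel of these polylogarithms in
\cite{AHNRS}. Part (2) is derived from a theorem of Kuno \cite{Kuno}, whose
proof uses the Goldman--Turaev theory of \cite{AKKN}. Markarian \cite{Mar}
proved a group-level counterpart of (1) by convolution of perverse sheaves.

There are other routes from double shuffle to Kashiwara--Vergne. An
embedding of all of $\dmr$ in $\krv$ is due to Schneps \cite{Sch12,Sch25},
to Enriquez and Furusho \cite{EF4}, and to Kawamura (see \cite{KM}).
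Starting from it, Ren \cite{Ren2} embeds $\dmr$ in $\krvs$ by a map defined
differently from $\sd$. Kawamura and Maesaka \cite{KM} use \'Ecalle's
flexion theory to identify the Kashiwara--Vergne equations with the double
shuffle relations in which one stuffle factor has depth one. We do not
reprove these results, and we do not use them.

Our method is the same for both parts of Theorem~\ref{th:main}. We let
$\mathfrak t_4$ act by explicit upper triangular $2\times2$ matrices, which
takes six commutator checks. The upper right entry detects exactly
$I/[I,I]$ in the first representation and $J/[J,J]$ in the second. On each
of the five terms of \eqref{eq:pent} this entry is found in a line, and the
sum is the required relation. The only result taken from outside is that
the kernel of a strand deletion is a free Lie algebra. (The facts that
$\dmr$ and $\krvs$ are closed under their brackets \cite{Rac,AT} are needed
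only to speak of them as Lie algebras.)

For the embedding alone, even the matrices can be avoided. Write
$\varphi_*$ for the regularization of $\varphi$, a series in the stuffle
generators $y_1,y_2,\dots$, and put $y_0=1$.

\begin{Th}[Theorem~\ref{th:direct}]\label{th:intro-direct}
For $\varphi\in\Ls$, the pair $\sd(\varphi)$ lies in $\krvs$ if and only if
the derivation $y_n\mapsto y_{n-1}$ kills $\varphi_*$. This is the case for
every $\varphi\in\dmr\cap\Ls$.
\end{Th}

Several ideas below are borrowed. Detecting the abelianization of a kernel
by triangular matrices is the idea of the Magnus embedding \cite{Mag}.
Enriquez and Furusho \cite{EF1}, following Deligne and Terasoma \cite{DT},
recover the stuffle coproduct from a $3\times3$ matrix representation of
infinitesimal braids. Our first representation was found by simplifying one
of that kind. Proposition~\ref{prop:Theta} plays the role of
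\cite[Theorem~1.3]{Ren}, where a similar formula is also attributed to an
unpublished note of Enriquez and Furusho that we have not seen. The
statement of Lemma~\ref{lem:I} is a version of the kernel theorem of
\cite{AHNRS}. The formula of Proposition~\ref{prop:Lambda} is known
\cite{Kuno,HR}, as is the image in cyclic words of the identity in
Lemma~\ref{lem:div} \cite{HR}. The plan of deducing the divergence
condition from specialness, cyclic symmetry and a few stuffle relations is
due to Schneps \cite{Sch12}. Our contribution is the pair of $2\times2$
representations and the short proofs.

Section~\ref{sec:pent} collects two facts about $\mathfrak t_4$.
Sections~\ref{sec:dmr} and~\ref{sec:krv} prove parts (1) and (2) of
Theorem~\ref{th:main}. Section~\ref{sec:incl} deduces the embedding and
proves Theorem~\ref{th:intro-direct}.

\section{Pentagon defect and Brunnian Lie algebras}\label{sec:pent}

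All the conditions above can be tested degree by degree, so we drop the
completions and regard $L$ inside $A=\K\langle x_0,x_1\rangle$. From now on
$\varphi\in L$ is homogeneous of degree $m\ge3$, and $c$ is its coefficient
of $x_0^{m-1}x_1$. Every word of $\varphi$ contains both letters. Hence
each $\pr_k$ kills three terms of \eqref{eq:pent} and makes the other two
cancel:
\begin{equation}\label{eq:brunnian}
 \pr_k\bigl(\pt(\varphi)\bigr)=0\qquad(k=1,2,3,4).
\end{equation}

We use the standard fact that $\mathfrak f=\ker\pr_3$ is freely generated
by $t_{13},t_{23},t_{34}$ \cite{Koh,Dri}. On $\mathfrak f$, the map $\pr_4$
sets $t_{34}=0$ and the map $\pr_2$ sets $t_{23}=0$. In terms of ideals of
$\mathfrak f$, therefore,
\begin{equation}\label{eq:IJ}
 J=(t_{34}),\qquad I=(t_{23})\cap(t_{34}).
\end{equation}

When checking \eqref{eq:tn}, two of the three relations attached to a
triple $\{i,j,k\}$ suffice, because their left sides add up to zero. One
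generator may also be ignored.

\begin{Lemma}\label{lem:five}
Assign operators to five generators of $\mathfrak t_4$, satisfying the
relations \eqref{eq:tn} in which the sixth does not occur. Let the sixth
act by minus their sum. This defines a representation of $\mathfrak t_4$.
\end{Lemma}

\begin{proof}
Let $t_{ij}$ be one of the five. The brackets $[t_{ij},t_{kl}]$,
$[t_{ij},t_{ik}+t_{jk}]$ and $[t_{ij},t_{il}+t_{jl}]$ add up to zero, since
the six operators do. Only one of them involves the sixth generator, so all
three vanish. This gives every relation of the first kind, and at least two
relations for each triple.
\end{proof}

\section{\texorpdfstring{$\dmr$}{dmr0} and the pentagon defect}
\label{sec:dmr}

\subsection{The double shuffle Lie algebra}
The algebra $R=\K\oplus Ax_1$ is free on $y_n=-x_0^{n-1}x_1$, $n\ge1$. Let
$\pi:A\to R$ be the projection along $Ax_0$. The stuffle coproduct is the
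algebra map $\Delta_*:R\to R\otimes R$ with
$\Delta_*(y_n)=\sum_{i=0}^ny_i\otimes y_{n-i}$. Put
$\Delta'(r)=\Delta_*(r)-r\otimes1-1\otimes r$.

\begin{Def}[\cite{Rac}]
Let $\varphi_*=\pi\varphi+\frac cm\,x_1^m$. Then $\varphi\in\dmr$ means
$\Delta'(\varphi_*)=0$.
\end{Def}

\subsection{A representation built from the stuffle coproduct}
Make $R\cong A/Ax_0$ a left $A$-module. Thus $x_0$ kills $1$ and sends
$y_nr$ to $y_{n+1}r$, while $x_1$ sends $r$ to $-y_1r$. On $R\otimes R$,
let $e_i$ and $f_i$ be the actions of $x_i$ on the first and on the second
factor. The $e_i$ commute with the $f_j$. Define operators
\[
 h=f_0-e_0-e_1,\qquad D=\Delta_*x_0-e_0\Delta_*:R\to R\otimes R.
\]

\begin{Lemma}\label{lem:D}
We have $D(1)=0$ and, as operators,
\[
 \Delta_*x_1=(e_1+f_1)\Delta_*,\qquad Dx_0=f_0D,\qquad Dx_1=hf_1\Delta_*.
\]
\end{Lemma}

\begin{proof}
The first two assertions hold because $x_0$ kills $1$ and $y_1$ is
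primitive. For $n\ge1$ we have, in $A\otimes A$,
\[
 \Delta_*(y_{n+1})-(x_0\otimes1)\Delta_*(y_n)
 =1\otimes y_{n+1}-x_0\otimes y_n-x_1\otimes y_n .
\]
Multiplying on the right by $\Delta_*(r)$ and applying $\pi\otimes\pi$
gives $D(y_nr)=h\bigl((1\otimes y_n)\Delta_*(r)\bigr)$. Since $f_0$
commutes with $h$, it follows that $Dx_0=f_0D$. The case $n=1$ is the last
identity.
\end{proof}

\begin{Lemma}\label{lem:rep1}
The following matrices define an action of $\mathfrak t_4$ on
$(R\otimes R)\oplus R$:
\begin{gather*}
 t_{12}=\mat{e_0}{-D}{0}{x_0},\qquad
 t_{13}=\mat{h}{D}{0}{0},\qquad
 t_{23}=\mat{e_1}{0}{0}{0},\\
 t_{24}=\mat{0}{-f_1\Delta_*}{0}{x_1},\qquad
 t_{34}=\mat{f_1}{f_1\Delta_*}{0}{0}.
\end{gather*}
\end{Lemma}

\begin{proof}
Write
\[
 \langle\alpha,\beta\rangle
 =\mat{1}{-\Delta_*}{0}{1}\mat{\alpha}{0}{0}{\beta}\mat{1}{\Delta_*}{0}{1}
 =\mat{\alpha}{\alpha\Delta_*-\Delta_*\beta}{0}{\beta}.
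\]
Then
\begin{equation}\label{eq:diag}
\begin{aligned}
 t_{23}&=\diag(e_1,0),& t_{12}+t_{13}&=\diag(f_0-e_1,x_0),&
 t_{24}+t_{34}&=\diag(f_1,x_1),\\
 t_{34}&=\langle f_1,0\rangle,& t_{12}&=\langle e_0,x_0\rangle,&
 t_{23}+t_{24}&=\langle e_1,x_1\rangle .
\end{aligned}
\end{equation}
In each row the first operator commutes with the other two. These are four
of the six relations needed for Lemma~\ref{lem:five}. The remaining two are
\[
 [t_{13},t_{12}+t_{23}]=[t_{13},\diag(f_0,x_0)]=\mat{0}{Dx_0-f_0D}{0}{0},
 \qquad
 [t_{13},t_{24}]=\mat{0}{Dx_1-hf_1\Delta_*}{0}{0},
\]
and they vanish by Lemma~\ref{lem:D}.
\end{proof}

For $\xi\in\mathfrak t_4$, let $\Theta(\xi)\in R\otimes R$ be the upper
right entry of $\xi$, evaluated at $1\in R$.

\begin{Prop}\label{prop:Theta}
Let $G=(\pi\varphi)(x_1\otimes1,\,1\otimes x_1)$. Then
$\Theta(\pt(\varphi))=\Delta'(\pi\varphi)+G$.
\end{Prop}

\begin{proof}
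The vector $\binom01$ is killed by $t_{12},t_{13},t_{23}$, and $t_{34}$
sends it to $\binom{1\otimes x_1}{0}$. So the first term of
\eqref{eq:pent} contributes $0$, and in the third and fourth terms only
the words ending in $x_1$ contribute. These two terms give
\[
 (\pi\varphi)(e_1,f_1)(1\otimes1)=G,\qquad
 -(\pi\varphi)(f_0-e_0,f_1)(1\otimes1)=-1\otimes\pi\varphi,
\]
the latter because $e_0$ vanishes on $1\otimes R$. By \eqref{eq:diag}, the
second term is diagonal and contributes $0$. The fifth is
$-\langle\varphi(e_0,e_1),\varphi(x_0,x_1)\rangle$ and contributes
$\Delta_*(\pi\varphi)-\pi\varphi\otimes1$.
\end{proof}

\begin{Lemma}\label{lem:I}
The kernel of $\Theta|_I$ is $[I,I]$. For $r,s\ge1$, the tensor
$x_1^r\otimes x_1^s$ is the image under $\Theta$ of
$(\ad t_{34})^{s-1}(\ad t_{23})^rt_{34}\in I$.
\end{Lemma}

\begin{proof}
Take $w=t_{13}+t_{23}$, $t_{23}$ and $t_{34}$ as free generators of
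$\mathfrak f$. The elements $p_i=(-\ad w)^it_{23}$ and
$q_j=(\ad w)^jt_{34}$, $i,j\ge0$, generate an ideal $\mathfrak n$ as a Lie
algebra. By \eqref{eq:IJ}, $I$ is the part of $\mathfrak n$ of positive
degree in both $t_{23}$ and $t_{34}$. This part disappears once the $p_i$
are made to commute with the $q_j$, so $I$ is the ideal of $\mathfrak n$
generated by the $[p_i,q_j]$. As $\ad p_i$ and $\ad q_j$ commute on
$I/[I,I]$, this quotient is spanned by the elements
\[
 \xi_{\mathbf i,\mathbf j}=
 \ad q_{j_1}\cdots\ad q_{j_{s-1}}\,\ad p_{i_1}\cdots\ad p_{i_r}\,(q_{j_s}),
 \qquad r,s\ge1 .
\]

Elements of $\mathfrak f$ act with zero second row. If $\ell$ denotes the
upper left entry, then
$\Theta([\xi,\eta])=\ell(\xi)\Theta(\eta)-\ell(\eta)\Theta(\xi)$ on
$\mathfrak f$. Put $z_i=(\ad x_0)^ix_1$. From $\ell(w)=f_0-e_0$ and
$\Theta(w)=0$ we get
\[
 \ell(p_i)=z_i(e_0,e_1),\quad \ell(q_j)=z_j(f_0,f_1),\quad
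 \Theta(p_i)=0,\quad \Theta(q_j)=1\otimes\pi z_j .
\]
Hence $\ell(I)=0$, $\Theta([I,I])=0$, and
\[
 \Theta(\xi_{\mathbf i,\mathbf j})
 =\pi(z_{i_1}\cdots z_{i_r})\otimes\pi(z_{j_1}\cdots z_{j_s}).
\]
These tensors are linearly independent, because for $x_0<x_1$ the
lexicographically first word of $\pi(z_{i_1}\cdots z_{i_r})$ is
$x_0^{i_1}x_1\cdots x_0^{i_r}x_1$. This proves the first assertion. The
second is the case where all indices are zero.
\end{proof}

\subsection{Proof of the first equivalence}

\begin{Th}\label{th:dmr}
The element $\varphi$ lies in $\dmr$ if and only if
$\pt(\varphi)\in[I,I]$.
\end{Th}

\begin{proof}
Suppose $\pt(\varphi)\in[I,I]$. Then $\Delta'(\pi\varphi)=-G$ by
Proposition~\ref{prop:Theta} and Lemma~\ref{lem:I}. The algebra
endomorphism $y_n\mapsto y_1^n/n!$ of $R$ respects $\Delta_*$, fixes $x_1$,
and sends $\pi\varphi$ to $\kappa x_1^m$ for some $\kappa\in\K$. Applying
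it to both tensor factors gives $\kappa\Delta'(x_1^m)=-G$. The coefficient
of $x_1^{m-1}\otimes x_1$ shows that $m\kappa=-c$. So
$\varphi_*=\pi\varphi-\kappa x_1^m$, and $\Delta'(\varphi_*)=-G+G=0$.

Suppose $\varphi\in\dmr$. Then
$\Theta(\pt(\varphi))=G-\frac cm\Delta'(x_1^m)$ is a combination of tensors
$x_1^r\otimes x_1^s$ with $r,s\ge1$. By Lemma~\ref{lem:I}, there is a Lie
polynomial $\eta\in I$ in $t_{23},t_{34}$ with
$\pt(\varphi)-\eta\in[I,I]$. The map $\pr_1$ commutes with the other
$\pr_k$, so it preserves $I$ and $[I,I]$. It fixes $\eta$, and it kills
$\pt(\varphi)$ by \eqref{eq:brunnian}. Hence $\eta\in[I,I]$, and so
$\pt(\varphi)\in[I,I]$.
\end{proof}

\section{\texorpdfstring{$\krvs$}{krv2sym} and the pentagon defect}
\label{sec:krv}

\subsection{Divergence and the reduced coaction}
Let $\sigma$ be the automorphism of $A$ exchanging $x_0$ and $x_1$. Let
$P_i:A\to A$ keep the words that begin with $x_i$ and kill all other words,
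including $1$. Write $|a|$ for the class of $a$ in the space $A/[A,A]$ of
cyclic words, and put
\[
 \dv(a,b)=|P_0a+P_1b|,\qquad \Omega=(x_0+x_1)^m-x_0^m-x_1^m .
\]

\begin{Def}[\cite{AT}]
A pair $(a,b)$ of Lie polynomials of degree $m$ is \emph{special} if
$[x_0,a]+[x_1,b]=0$. It lies in $\krv$ if it is special and
$\dv(a,b)\in\K|\Omega|$. It lies in $\krvs$ if, in addition,
$a=\sigma b$.
\end{Def}

The reduced coaction $\mu:A\to A$ contracts two adjacent letters:
\[
 \mu(s_1\cdots s_n)=\sum_{k=1}^{n-1}
 s_1\cdots s_{k-1}(s_k\odot s_{k+1})s_{k+2}\cdots s_n,
\]
where $\odot$ is bilinear, $x_i\odot x_i=x_i$, and $x_i\odot x_j=0$ for
$i\ne j$. It commutes with $\sigma$. Set
\[
 \psi=\varphi(x_\infty,x_1)=x_0\psi_0+x_1\psi_1,\qquad
 T=x_0\,\sigma\psi+x_1\psi=(1+\sigma)(x_1\psi).
\]
Then $\sd(\varphi)=(\sigma\psi,\psi)$. The part of $\varphi$ linear in
$x_1$ is $c(\ad x_0)^{m-1}x_1$, so that of $\psi$ is
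$c(-\ad x_0)^{m-1}x_1$. Thus $x_1x_0^{m-1}$ has coefficient $c$ in $\psi$.

\begin{Lemma}\label{lem:div}
Let $\varphi\in\Ls$. Then $\mu(T)$ is invariant under cyclic rotation of
words, and $\sd(\varphi)\in\krvs$ if and only if $\mu(T)=c\,\Omega$.
\end{Lemma}

\begin{proof}
Let $\tau$ move the first letter of a word to the end. Specialness of
$\sd(\varphi)$ says exactly that $\tau T=T$. On words of length $m+1$ write
$\mu=\mu_1+\dots+\mu_m$, where $\mu_k$ contracts the letters in positions
$k$ and $k+1$. Then $\mu_k=\tau^{1-k}\mu_1\tau^{k-1}$, so
\[
 \mu(T)=\sum_{k=1}^m\tau^{1-k}\mu_1(T),\qquad
 \mu_1(T)=P_0\,\sigma\psi+P_1\psi .
\]
Hence $\mu(T)$ is $\tau$-invariant and $|\mu(T)|=m\dv(\sd(\varphi))$. A
$\tau$-invariant element is determined by its class in cyclic words, and
$\Omega$ is $\tau$-invariant. So $\sd(\varphi)\in\krvs$ if and only if
$\mu(T)\in\K\Omega$.

It remains to identify the scalar. The word $x_1x_0^{m-1}$ arises by
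contraction only from $x_1^2x_0^{m-1}$, once, and from $x_1x_0^m$. These
have coefficients $c$ and $0$ in $T$. So $x_1x_0^{m-1}$ has coefficient $c$
in $\mu(T)$, and it has coefficient $1$ in $\Omega$.
\end{proof}

\subsection{A representation built from the reduced coaction}
In the next matrices $x_i$ denotes left multiplication on $A$.

\begin{Lemma}\label{lem:rep2}
The following matrices, for $i=0,1$, define an action of $\mathfrak t_4$ on
$A\oplus A$:
\[
 t_{i+1,3}=\mat{x_i}{-P_i}{0}{0},\qquad
 t_{i+1,4}=\mat{0}{0}{0}{x_i},\qquad
 t_{34}=\mat{0}{1}{0}{0}.
\]
Let $\Lambda(\xi)\in A$ be the upper right entry of $\xi$, evaluated at
$1$. The kernel of $\Lambda|_J$ is $[J,J]$.
\end{Lemma}

\begin{proof}
Write $E(a)=\left(\begin{smallmatrix}0&a\\0&0\end{smallmatrix}\right)$.
Then
\[
 [t_{i+1,3},t_{j+1,4}]=-E(P_ix_j),\qquad
 [t_{i+1,3},t_{34}]=E(x_i)=-[t_{i+1,4},t_{34}].
\]
As $P_ix_i=x_i$ and $P_ix_j=0$ for $i\ne j$, we obtain
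$[t_{13},t_{24}]=[t_{23},t_{14}]=0$ and
$[t_{k3},t_{k4}+t_{34}]=[t_{34},t_{k3}+t_{k4}]=0$ for $k=1,2$. So
Lemma~\ref{lem:five} applies.

By \eqref{eq:IJ}, $J$ acts by strictly upper triangular matrices, so
$[J,J]$ acts by zero. Also by \eqref{eq:IJ}, every element of $J$ is
congruent modulo $[J,J]$ to $a(\ad t_{13},\ad t_{23})t_{34}$ for some
$a\in A$. This element acts by $E(a)$, so its image under $\Lambda$ is $a$.
\end{proof}

\begin{Prop}\label{prop:Lambda}
We have $\Lambda(\pt(\varphi))
=\mu(\psi)+\psi_1-c\bigl((x_0+x_1)^{m-1}-x_1^{m-1}\bigr)$.
\end{Prop}

\begin{proof}
Since $t_{12}+t_{13}+t_{23}$ is central in $\mathfrak t_3$, we have
$\varphi(t_{12},t_{23})=\psi(t_{13},t_{23})$. The terms of \eqref{eq:pent}
are the images of this element under the five cabling homomorphisms
$\mathfrak t_3\to\mathfrak t_4$. Therefore
\[
\begin{split}
 \pt(\varphi)={}&\psi(t_{13},t_{23})+\psi(t_{14},t_{24}+t_{34})
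 +\psi(t_{24},t_{34})\\
 &-\psi(t_{14}+t_{24},t_{34})-\psi(t_{13}+t_{14},t_{23}+t_{24}).
\end{split}
\]
The first term contributes $0$, because $t_{13}$ and $t_{23}$ kill
$\binom01$. In each of the next three, $\psi$ is evaluated on matrices
$\left(\begin{smallmatrix}0&0\\0&\alpha\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}0&1\\0&\beta\end{smallmatrix}\right)$, and the
upper right entry is $\psi_1(\alpha,\beta)$. They contribute $\psi_1$,
$cx_1^{m-1}$ and $-c(x_0+x_1)^{m-1}$. In the last term $x_i$ is replaced by
$\left(\begin{smallmatrix}x_i&-P_i\\0&x_i\end{smallmatrix}\right)$. For a
word $u=x_{i_1}\cdots x_{i_m}$, the upper right entry evaluated at $1$ is
then
\[
 -\sum_kx_{i_1}\cdots x_{i_{k-1}}P_{i_k}(x_{i_{k+1}}\cdots x_{i_m})=-\mu(u).
\]
So the last term contributes $\mu(\psi)$.
\end{proof}

\subsection{Proof of the second equivalence}

\begin{Th}\label{th:krv}
The pair $\sd(\varphi)$ lies in $\krvs$ if and only if $\varphi\in\Ls$ and
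$\pt(\varphi)\in[J,J]$.
\end{Th}

\begin{proof}
Both conditions include $\varphi\in\Ls$, so assume this. Since
$\mu(x_1\psi)=x_1(\mu(\psi)+\psi_1)$, Proposition~\ref{prop:Lambda} gives
\[
 \mu(T)-c\,\Omega=(1+\sigma)\bigl(x_1\Lambda(\pt(\varphi))\bigr).
\]
The two summands on the right begin with different letters. Hence
$\mu(T)=c\,\Omega$ if and only if $\Lambda(\pt(\varphi))=0$. Now apply
Lemmas~\ref{lem:div} and~\ref{lem:rep2}.
\end{proof}

\section{The inclusion}\label{sec:incl}

\subsection{Compatibility with the brackets}
The bracket of $\dmr$ is the Ihara bracket
\[
 \{\alpha,\beta\}=d_\alpha\beta-d_\beta\alpha+[\alpha,\beta],
\]
where $d_\alpha$ is the derivation with $d_\alpha x_0=0$ and
$d_\alpha x_1=[x_1,\alpha]$. A pair $u=(u_0,u_1)$ acts on $L$ by the
derivation $x_i\mapsto[x_i,u_i]$, and it is special exactly when it kills
$x_\infty$. The bracket of pairs is $\{u,v\}_i=u(v_i)-v(u_i)+[u_i,v_i]$; it
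acts by the commutator of the two derivations.

Let $\theta_i$ be the automorphism of $A$ with $\theta_ix_0=x_\infty$ and
$\theta_ix_1=x_i$, so that $\sd(\alpha)=(\theta_0\alpha,\theta_1\alpha)$.

\begin{Lemma}\label{lem:bracket}
The space $\Ls$ is closed under the Ihara bracket, and $\sd$ is an
injective Lie homomorphism on it.
\end{Lemma}

\begin{proof}
Let $\alpha,\beta\in\Ls$, $u=\sd(\alpha)$ and $v=\sd(\beta)$. Evaluating on
$x_0$ and $x_1$ shows that $u\theta_i=\theta_id_\alpha$ and
$v\theta_i=\theta_id_\beta$. Hence $\{u,v\}_i=\theta_i\{\alpha,\beta\}$,
that is, $\{u,v\}=\sd\{\alpha,\beta\}$. This pair kills $x_\infty$, so
$\{\alpha,\beta\}\in\Ls$. The map $\sd$ is injective because $\theta_1$ is.
\end{proof}

\begin{Cor}\label{cor:incl}
The map $\sd$ embeds the Lie algebra $\dmr\cap\Ls$ in $\krvs$.
\end{Cor}

\begin{proof}
Combine Theorems~\ref{th:dmr} and~\ref{th:krv} with
$[I,I]\subset[J,J]$ and Lemma~\ref{lem:bracket}.
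\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\subsection{A proof of the inclusion without braids}
The next argument uses only Lemma~\ref{lem:div}. Together with
Lemma~\ref{lem:bracket}, it is an independent proof of
Corollary~\ref{cor:incl}.

Let $\delta$ be the derivation of $R$ with $\delta y_n=y_{n-1}$. Then
$\delta r$ is the coefficient of $y_1$ in the second tensor factor of
$\Delta_*(r)$. In particular $\delta\varphi_*=0$ for $\varphi\in\dmr$.

\begin{Th}\label{th:direct}
Let $\varphi\in\Ls$. Then $\sd(\varphi)\in\krvs$ if and only if
$\delta\varphi_*=0$.
\end{Th}

\begin{proof}
Since $-x_\infty$ is a unit for $\odot$, we have, for $k\ge1$,
\[
 \mu(x_1x_1)=x_1,\qquad
 \mu(x_1x_\infty^kx_1)=-(k+1)x_1x_\infty^{k-1}x_1,\qquad
 \mu(x_1x_\infty^k)=-kx_1x_\infty^{k-1}.
\]
Let $\partial$ be the derivation of $A$ with $\partial x_0=1$ and
$\partial x_1=0$. Write a word as $u=rx_0^n$ with $r\in R$. Each pair of
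adjacent letters of $x_1\theta_1(u)$ lies in exactly one maximal segment of
the three displayed kinds. As $\delta x_1=-1$ and
$\delta(x_0^kx_1)=x_0^{k-1}x_1$, we obtain
\[
 \mu\bigl(x_1\theta_1(u)\bigr)
 =-x_1\theta_1\bigl(\partial u+\delta(r)x_0^n\bigr).
\]
The derivation $\partial$ kills all Lie brackets, and
$\delta\varphi_*=\delta\pi\varphi-cx_1^{m-1}$. Summing over the words of
$\varphi$ therefore gives
\begin{equation}\label{eq:direct}
 \mu(x_1\psi)+cx_1^m\equiv-\theta_1(x_1\,\delta\varphi_*)
 \pmod{Ax_\infty}.
\end{equation}

Suppose $\delta\varphi_*=0$. Applying $1+\sigma$ to \eqref{eq:direct} shows
that $F=\mu(T)+c(x_0^m+x_1^m)$ lies in $Ax_\infty$. By Lemma~\ref{lem:div},
$F$ is invariant under rotation, so it is a multiple of $x_\infty^m$. The
word $x_0^m$ does not occur in $\mu(T)$, hence $F=c(x_0+x_1)^m$. Thus
$\mu(T)=c\,\Omega$, and $\sd(\varphi)\in\krvs$ by Lemma~\ref{lem:div}.

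Conversely, if $\mu(T)=c\,\Omega$, then the words beginning with $x_1$ give
$\mu(x_1\psi)+cx_1^m=cx_1(x_0+x_1)^{m-1}\in Ax_\infty$. By
\eqref{eq:direct}, $x_1\,\delta\varphi_*$ lies in $Ax_0\cap R=0$.
\end{proof}

\end{document}
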